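\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem~1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\XX{\mathbb{X}}\def\LL{\mathbb{L}}\def\ii{\mathbf{i}}\def\kk{\mathbf{k}}
\def\D{\mathcal{D}}\def\DX{\D_\XX}\def\F{\mathcal{F}}\def\ha{\mathcal{A}}
\def\sli{\mathcal{P}}\def\np{\widehat{\mathcal{P}}}\def\gms{\mathbf{S}^\lambda}
\def\<{\langle}\def\>{\rangle}
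\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\TFuk}{TFuk}
\DeclareMathOperator{\QStab}{QStab}
\DeclareMathOperator{\QQuad}{QQuad}
\def\Tame{\QQuad_s^{\mathrm{tame}}(\Sigma)}

\title[$q$-Stability conditions for all $\Re(s)>2$]
{The full space of $q$-stability conditions of a graded marked surface for $\Re(s)>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\DX$ be the Calabi-Yau-$\XX$ category of a graded marked surface.
For $\Re(s)\gg1$, Ikeda and Qiu matched $q$-quadratic differentials with certain components of the space of $q$-stability conditions on $\DX$.
We determine the entire space, for every surface and every $s$ with $\Re(s)>2$.

On the categorical side, we lift Harder-Narasimhan filtrations to the Fukaya category of the log surface and deduce that every $q$-stability condition has a triangulation by stable arcs.
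On the geometric side, we identify $q$-stability conditions with the framed $q$-quadratic differentials that contain no essential dilation cylinder of angle $\pi$.
This restriction is vacuous when $s$ is real or $\Re(s)$ is irrational, and it cannot be dropped in general.
The description of the stable objects fails below $\Re(s)=2$.

\vskip .3cm
{\parindent=0pt \it Key words:}
$q$-stability conditions, Calabi-Yau-$\XX$ categories, $q$-quadratic differentials, complex affine surfaces
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

%=========================================================
\section*{Introduction}
%=========================================================
\subsection{Stability conditions from surfaces}
The stability conditions on a triangulated category form a complex manifold \cite{B}.
When the category is built from a surface, this manifold tends to be a moduli space of quadratic differentials, with saddle connections as stable objects and periods as central charges.
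The background of this paper is the following.
\begin{itemize}
\item Bridgeland-Smith \cite{BS} treat Calabi-Yau-3 categories of triangulated surfaces, and King-Qiu \cite{KQ} give a framed version.
Haiden-Katzarkov-Kontsevich \cite{HKK} treat the topological Fukaya category $\D_\infty$ of a graded marked surface $\gms$.
In the fully stopped case, Takeda \cite{T} shows that their construction gives every stability condition.
\item Ikeda-Qiu \cite{IQ1,IQ2} connect these results through a Calabi-Yau-$\XX$ category $\DX$ and a complex parameter $s$.
Write $\Sigma$ for the log surface of $\gms$.
Their main theorem \cite[Thm.~1]{IQ2} is an isomorphism
\begin{equation}\label{eq:IQ}
 \QQuad_s(\Sigma)\cong\QStab_s^\circ\DX\qquad\text{for }\Re(s)\gg1,
\end{equation}
where the right hand side is a union of components of $\QStab_s\DX$.
\item For an integer $N\ge3$, Christ-Haiden-Qiu \cite{CHQ1,CHQ2} prove the Calabi-Yau-$N$ analogue of \eqref{eq:IQ} without assuming $N$ large. Their image is again a union of components.
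\end{itemize}
The map \eqref{eq:IQ} is induced from $\D_\infty$, which requires a cut of the surface avoiding the core of the differential.
Such a cut need not exist: Example~\ref{ex:cut} gives a differential without one, on a disk, for each real $s>2$.
In particular, the criteria for cuts proposed in \cite[\S~7.2]{IQ2} are not sufficient, and we do not use them.
Moreover, \eqref{eq:IQ} gives no information about other components.

\subsection{The classification}
In \cite{IQ2}, $q$-quadratic differentials are defined for $\Re(s)>2$, and we treat this whole range.
Let $(k_i,l_i)$, $1\le i\le b$, be the polar type of $\gms$ and put
\[ m_i(s)=k_i(s-2)+l_i-2 .\]
A $q$-quadratic differential defines a complex affine structure.
We call it \emph{tame} if every embedded dilation cylinder $\{\Im u>0\}/(u\sim\rho u)$, $\rho>1$, is homotopic to a loop around a pole.

\begin{thma}
Let $\gms$ be a graded marked surface and let $\Re(s)>2$.
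\begin{enumerate}
\item If $\Re m_i(s)<0$ for some $i$, then $\QStab_s\DX$ is empty.
\item Otherwise there is an isomorphism of complex manifolds
\[ \Xi_s\colon\Tame\xrightarrow{\;\cong\;}\QStab_s\DX \]
onto the whole space of $q$-stability conditions.
The central charge of $\Xi_s(\xi)$ is the period of $\xi$.
Its stable objects are the graded saddle connections and the graded closed geodesics, with rank one local systems, of $\xi$ on $\Sigma$.
\item In case $(2)$, the tame locus is open in $\QQuad_s(\Sigma)$.
It is all of $\QQuad_s(\Sigma)$ if $s\in\RR$ or $\Re(s)\notin\QQ$.
\end{enumerate}
\end{thma}

The precise conventions for the two spaces are in Definitions~\ref{def:qstab} and~\ref{def:quad}.
Compared with \eqref{eq:IQ}, the bound on $s$ no longer depends on the surface, and no component is left out.

Both remaining restrictions are needed.
On one fixed surface, non-tame differentials occur for arbitrarily large $\Re(s)$ (Example~\ref{ex:Reeb}), so they must also be excluded from \eqref{eq:IQ}.
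The constant $2$ cannot be lowered (Example~\ref{ex:two}).
We do not treat the line $\Re(s)=2$.

\subsection{The method}
We replace $\D_\infty$ by the Fukaya category $\F$ of the whole log surface, in which $\DX$ is a noncommutative divisor.
A relation of this kind was pointed out for Calabi-Yau-3 categories in \cite[\S~1.5]{HKK}.
Algebraically, it presents a Brauer graph algebra as a quotient of a graph order, cf.\ \cite{KR}.

The idea of pushing stability conditions forward from a Fukaya category is due to Haiden \cite{H}, see also \cite{CHQ2}.
Here the Grothendieck group has infinite rank and, for non-real $s$, masses accumulate at zero.
Hence the finiteness statements need new proofs.

For the converse, we lift stable objects from $\DX$ to $\F$.
This uses the obstruction theory of a hypersurface, cf.\ \cite{E}, and a version of Polishchuk's principle that connected groups preserve stability \cite{P}.
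An analogue of Mukai's lemma \cite{M} then shows that the stable factors of a simple arc are disjoint arcs.
Chains of stable arcs are also the main tool of \cite{T}.
The geometric input is Veech's Delaunay decomposition of affine surfaces \cite{V}, in the form proved by Buff-Ch\'eritat-Tahar \cite{BCT}.

\subsection{Content}
Part~\ref{part:cat} is categorical.
\begin{itemize}
\item Sections~\ref{sec:stab} and~\ref{sec:fuk} fix conventions and construct a functor $F\colon\F\to\DX$.
\item Section~\ref{sec:lift} produces triangulations by stable arcs (Theorem~\ref{thm:tri}).
\end{itemize}
Part~\ref{part:geo} is geometric.
\begin{itemize}
\item Section~\ref{sec:quad} characterizes the differentials that can be triangulated (Proposition~\ref{pp:tame}).
\item Section~\ref{sec:main} completes the proof of Theorem~1.
\end{itemize}
Part~\ref{part:app} gives the genus zero case and the three examples.

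%=========================================================
\part{Categorical Part}\label{part:cat}
%=========================================================
\section{$q$-Stability conditions}\label{sec:stab}

We work over an algebraically closed field $\kk$ and put $R=\ZZ[q^{\pm1}]$.
Except in Example~\ref{ex:two}, we assume $\Re(s)>2$.
For $d=d_0+d_1\XX\in\ZZ\oplus\ZZ\XX$, let $d(s)=d_0+d_1s$.
The class of objects $E$ fitting in a triangle $U\to E\to V\to U[1]$ is written $U*V$.
The operation $*$ is associative, and $\<-\>$ denotes extension closure.

\begin{definition}\label{def:qstab}
A \emph{$q$-stability condition} is a stability condition $\sigma=(Z,\sli)$ in the sense of \cite[Def.~1.1]{B} such that each $\sli(\varphi)$ has finite length and
\[ Z(E[\XX])=e^{\ii\pi s}Z(E),\qquad \sli(\varphi)[\XX]=\sli(\varphi+\Re s). \]
We write $\QStab_s\DX$ for the set of these on $\DX$, with Bridgeland's topology.
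\end{definition}

\begin{remark}
In \cite{IQ1,IQ2} a $q$-support property is imposed in order to obtain a deformation theory.
We assume only that Jordan-H\"older filtrations exist.
Local finiteness and the support inequality \eqref{eq:supp} will be consequences of the classification.
Any further boundedness condition selects a subset of the space described here, and we make no claim about such subsets.
\end{remark}

The distance $d(\sli,\sli')$ is the infimum of those $\epsilon$ with $\sli(\varphi)\subset\sli'([\varphi-\epsilon,\varphi+\epsilon])$ for all $\varphi$ \cite[Lemma~6.1]{B}.

\begin{theorem}[{\cite[Lemma~6.4, Thm.~7.1]{B}}]\label{thm:B}
Two stability conditions with the same central charge and distance less than $1$ are equal.
Let $(Z,\sli)$ be locally finite and let $\epsilon>0$ be small enough.
If $|Z'(E)-Z(E)|<\sin(\pi\epsilon)|Z(E)|$ for all semistable $E$, then there is a stability condition $(Z',\sli')$ with $d(\sli,\sli')<\epsilon$.
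\end{theorem}

%=========================================================
\section{Topological Fukaya categories of log surfaces}\label{sec:fuk}
%=========================================================
\subsection{Log surfaces and arc systems}
We use the setting of \cite[\S\S~2 and 4]{IQ2}, with the orientation chosen so that morphisms go counterclockwise.
Let $S$ be the closed connected surface of genus $g$ obtained from the decorated surface of $\gms$ by collapsing the boundary components to points $p_1,\dots,p_b$, called \emph{poles}.
It carries $\aleph=\sum k_i$ decorations, where each $k_i>0$.
Let $S^\circ$ be the complement of the decorations and poles, and put
\[ n=-\chi(S^\circ)=2g-2+b+\aleph>0 .\]

The grading is a covering $\LL\to\mathbb{P}TS^\circ$ with deck group $\ZZ\oplus\ZZ\XX$.
A counterclockwise half turn of a line has monodromy $1$.
The \emph{winding number} of an immersed loop is the monodromy of its tangent line.
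A small counterclockwise loop has winding number $\XX$ around a decoration and $-m_i$ around $p_i$, where $m_i=k_i(\XX-2)+l_i-2$.

The coefficient of $\XX$ defines a $\ZZ$-cover $\Sigma\to S^\circ$, the \emph{log surface}, with deck transformation $q$.
Then $\LL$ is a grading of $\Sigma$ in the sense of \cite{HKK}.
We add to $\Sigma$ one boundary line for each decoration by a real blow-up.
For $N\ge1$, let $S_N$ be the branched cover of $S$ given by $\Sigma/q^N$.

An \emph{arc} is an essential curve joining decorations, possibly with self-intersections.
A \emph{band} is an essential primitive closed curve with an indecomposable local system.
A \emph{grading} of a curve is a lift of its tangent line to $\LL$, so a graded curve lies on $\Sigma$.
A \emph{crossing} is an interior intersection of curves in minimal position.
An \emph{angle} is a counterclockwise path around a decoration from an end of an arc to an end of an arc.

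An \emph{arc system} $\Gamma$ on $S_N$ is a set of disjoint, pairwise non-isotopic simple arcs, called its \emph{edges}.
We identify it with its preimage in $\Sigma$.
Its \emph{corners} are its minimal angles.
It is \emph{full} if it meets every decoration and each face in $S_N$ is a disk with at most one pole.
Faces with a pole are called \emph{polar}.

\subsection{Curves as objects}
Let $\ha_\Gamma$ be the $A_\infty$-category of \cite[\S~3]{HKK}.
Its objects are the graded edges of $\Gamma$, and identities and angles form a basis of morphisms.
One has $\mu^1=0$, and $\mu^2$ is concatenation up to sign.
An identity occurs in the product $\mu^r$ of $r$ angles only if they are the consecutive angles of an immersed $r$-gon in $\Sigma$.
The degrees of the angles of such a polygon add up to $r-2$.
Put
\[ \F=H^0\Tw\ha_\Gamma\qquad(\Gamma\text{ full}), \]
with $[\XX]$ induced by $q$.
By the Morita invariance in \cite[\S~3]{HKK}, this does not depend on $\Gamma$.

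A \emph{finite piece} $K$ of a full $\Gamma$ is a finite connected set of edges and corners in $\Sigma$ with two properties.
It contains both sides of each of its corners, and it contains all or none of the corners of each non-polar face.
Thickening $K$ and adding these faces gives a compact graded marked surface $\Sigma_K$.
Since $k_i>0$, polar faces lift to infinite polygons.
So $K$ cuts $\Sigma_K$ into disks with at most one unmarked boundary arc each, and its edges generate $\TFuk(\Sigma_K)$.
A twisted complex or a morphism involves finitely many edges and corners, hence
\begin{equation}\label{eq:colim}
 \F=\varinjlim_K\TFuk(\Sigma_K).
\end{equation}
The following standard facts therefore pass from compact surfaces to $\Sigma$.

\begin{theorem}[{\cite[\S\S~3--5]{HKK}, \cite[Thms.~3.3, 4.1]{OPS}}]\leavevmode
\begin{itemize}
\item[(F1)] The indecomposable objects of $\F$ are classified by graded arcs and bands up to homotopy, and every object is a finite sum of these.
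The group $K(\F)$ is $H_1(\Sigma,\partial\Sigma)$ with coefficients twisted by the orientations of the line field.
For any arc system $\Gamma$, the category $H^0\Tw\ha_\Gamma$ embeds fully faithfully in $\F$.
\item[(F2)] Let $X,Y$ be indecomposable and not both bands.
A basis of $\bigoplus_{d\in\ZZ}\Hom(X,Y[d])$ consists of the identity if the curves coincide, the angles from $X$ to $Y$, and the crossings on $\Sigma$, counted with the rank of the local system.
A crossing of degree $d$ from $X$ to $Y$ has degree $1-d$ from $Y$ to $X$.
\item[(F3)] The cone of an angle between two arcs is their concatenation.
The cone of a crossing from an arc to a rank one band is the arc obtained by resolving the crossing.
\end{itemize}
\end{theorem}

Facts (F2) and (F3) are insensitive to the grading, because they are computed on the universal cover, or on the annular cover of the band.
In particular, $\Hom(X,Y)$ is a direct sum over the relative positions of lifts of $X$ and $Y$ to the universal cover.

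\subsection{The Calabi-Yau-$\XX$ category as a divisor}
Let $\Gamma_0$ be the closed arc system on $S$ dual to the full formal arc system that defines $\DX$.
It has $n$ edges and only polar faces, so $\ha_{\Gamma_0}$ has no higher products.
Thus $\F=H^0\Tw A$, with shifts in $\ZZ\oplus\ZZ\XX$, where $A$ is the bigraded algebra spanned by the idempotents $1_e$ of the edges and the angles of $\Gamma_0$ on $S$.
An angle may wind many times.
Its $\XX$-degree is the number of times it passes the cut, and so is non-negative.

For a half-edge $h$, let $t_h\in A$ be the full turn starting at $h$. It has degree $\XX$.

\begin{lemma}\label{lem:T}
There are signs $c_h$ such that $\DX\simeq H^0\Tw T$, where
\[ T=A/wA,\qquad w=\textstyle\sum_h c_ht_h .\]
\end{lemma}
\begin{proof}
The category $\DX$ is generated by the shifts of the simple modules of the Ginzburg algebra in \cite[\S\S~4.1--4.2]{IQ2}.
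By Koszul duality \cite[\S~1.2]{IQZ}, it consists of twisted complexes over their Ext-algebra.
This algebra has a basis dual to the vertices and arrows of the quiver, and its products are dual to the differential.
The differential is quadratic, so there are no higher products.

The arrows $a_{ij},a_{ij}^*$ correspond to the angles shorter than a full turn.
The loop of degree $1-\XX$ at an edge $e=\{h,\bar h\}$ corresponds to the full turn at either end.
The terms of the differential say that two angles multiply to $\pm$ their concatenation if this exists and is at most a full turn, and to zero otherwise.
Sending each corner to its basis element therefore defines a surjection from $A$ to the Ext-algebra.
It kills the angles longer than a full turn and, for suitable signs, the elements $c_ht_h+c_{\bar h}t_{\bar h}$.
These span $wA=Aw$, and the dimensions agree.
\end{proof}

We obtain an exact functor
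\[ F=-\otimes_AT\colon\F\to\DX .\]
It sends the edges of $\Gamma_0$, which generate $K(\F)$ over $R$, to the basis of simples.
So it identifies $K(\F)$ with $K(\DX)=R^n$.
Recall also that $\Hom(M,M')$ is dual to $\Hom(M',M[\XX])$ in $\DX$.

The algebra $\widehat A=A[w^{-1}]$ has a basis of angles of arbitrary integer length.
These include idempotents $1_h$, and $1_e=1_h+1_{\bar h}$.
The torus $G$ of units $\sum\tau_h1_h$ acts by conjugation on $A$ and $T$, hence on $\F$ and $\DX$.
It only rescales angles.
So it fixes arcs up to isomorphism, and it changes only the local system of a band.

For $Y\in\F$ and $j\in\ZZ$, put $Yw^j=Y\otimes_Aw^jA$.
As $\sum t_h$ is central, there is $\nu\in G$ with
\[ Yw^j\cong(\nu^jY)[-j\XX]. \]
From $0\to wA\to A\to T\to0$ we get the exact sequence
\begin{equation}\label{eq:les}
 \Hom(X,Yw)\to\Hom(X,Y)\xrightarrow{F}\Hom(FX,FY)\to\Hom(X,Yw[1]).
\end{equation}
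The $\XX$-grading gives $\Hom(X,Yw^j)=0$ for $j\gg0$. By descending induction,
\begin{equation}\label{eq:nak}
 \Hom(FX,F(Yw^j))=0\ \text{ for all }j\ge0\quad\Longrightarrow\quad\Hom(X,Y)=0 .
\end{equation}
In particular, $FX=0$ implies $X=0$.

Finally, define
\begin{align*}
 \Hom_c(X,Y)&=H^{-1}\hom_A\big(X,Y\otimes_A\widehat A/A\big),\\
 \tor(X,Y)&=\operatorname{im}\big(\Hom_c(X,Y)\to\Hom(X,Y)\big).
\end{align*}
The bifunctor $\Hom_c$ is cohomological in each variable, and $\tor(X,Y)$ consists of the morphisms killed by $-\otimes_A\widehat A$.

\begin{lemma}\label{lem:tor}
The functor $-\otimes_A\widehat A$ kills every band and no arc.
In the situation of {\rm(F2)}, $\tor(X,Y)$ is spanned by the crossings of degree zero.
\end{lemma}
\begin{proof}
Write a curve as a string or band complex on $\Gamma_0$.
After localization, each edge splits into its two half-edges, and each angle in the differential becomes an isomorphism between two of these.
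After cancelling them, only the two ends of an arc remain.
Localization respects the decomposition of $\Hom$ by lifts to the universal cover.
Two lifts that cross have no common endpoint, so the localized summand is zero.
Angles and identities restrict to isomorphisms between ends, so they survive.
\end{proof}

%=========================================================
\section{Triangulations by stable arcs}\label{sec:lift}
%=========================================================
In this section we fix an arbitrary $\sigma=(Z,\sli)\in\QStab_s\DX$.

\subsection{Lifting stable factors}
Call $X\in\F$ \emph{pure of phase $\varphi=\varphi(X)$} if $F(Xw^j)\in\sli(\varphi-j\Re s)$ for all $j\in\ZZ$.
Call $M\in\DX$ \emph{invariant} if $\tau M\cong M$ for all $\tau\in G$.
If $FX$ is semistable and invariant, then $X$ is pure.
This applies to a \emph{stable arc}, by which we mean an arc $X$ with $FX$ stable.

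\begin{lemma}\label{lem:pure}
Let $X,Y$ be pure and put $\theta=\varphi(Y)-\varphi(X)$.
\begin{enumerate}
\item If $\theta<0$, then $\Hom(X,Y)=0$.
\item If $\theta<\Re(s)-1$, then $F\colon\Hom(X,Y)\to\Hom(FX,FY)$ is bijective.
\item If $\theta>1$, then $\Hom_c(X,Y)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:nak}, and (2) follows from (1) and \eqref{eq:les}.
For (3), filter $\widehat A/A$ by the bimodules $w^{-j}A/A$.
It suffices to show that $\Hom(FX,F(Yw^{-j})[-1])=0$ for $j\ge1$.
This space is dual to $\Hom(F(Yw^{-j})[-1],FX[\XX])$, where the source has larger phase than the target.
\end{proof}

\begin{proposition}\label{pp:lift}
Let $X\in\F$ with $FX$ invariant.
Then $X\in X_1*\dots*X_r$, where the $X_i$ are pure, the $FX_i$ are stable, and $\varphi(X_1)\ge\dots\ge\varphi(X_r)$.
\end{proposition}
\begin{proof}
We use induction on the number of stable factors of $M=FX$, and may assume $M\ne0$.
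Let $E$ be a stable subobject of the first Harder-Narasimhan factor of $M$.
Write $E=(V\otimes_AT,\delta)$, where $V$ is a finite sum of shifts of the modules $1_eA$.

\textbf{Step 1: $E$ is invariant.}
The differential of $\tau E$ depends algebraically on $\tau\in G$.
So dimensions of $\Hom$ spaces out of $\tau E$ are upper semicontinuous.
For $\tau$ in a Zariski neighbourhood of $1$, we thus have $\dim\Hom(\tau E,E)\le1$, and $\Hom(\tau E,E')=0$ for each stable factor $E'\not\cong E$ of $M$.
On the other hand, $\Hom(\tau E,M)\cong\Hom(\tau E,\tau M)\ne0$.
Hence $\dim\Hom(\tau E,E)=1$ near $1$.

The two adjacent differentials of the morphism complex then have constant rank near $1$.
So $\mathrm{id}_E$ extends to a family of closed morphisms $\tau E\to E$.
These are isomorphisms near $1$, since acyclicity of the cone is an open condition.
The stabilizer of $E$ is a subgroup containing a non-empty open subset of the connected group $G$, so it is $G$.

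\textbf{Step 2: $E$ lifts to $\F$.}
Suppose that $\delta_j$ is a degree one endomorphism of $V$ that lifts $\delta$, and that $\delta_j^2$ has entries in $w^jA$.
For $j=1$, any lift will do.
Since $\delta_j^2$ commutes with $\delta_j$, it defines, modulo $w^{j+1}$, a class in
\[ \Hom(E,(\nu^jE)[2-j\XX]). \]
This group vanishes by Step~1, because $2-j\Re(s)<0$.
Hence $\delta_j^2\equiv\delta_j\eta+\eta\delta_j$ modulo $w^{j+1}$ for some $\eta$ with entries in $w^jA$.
We put $\delta_{j+1}=\delta_j-\eta$ and continue.

For large $j$, the $\XX$-grading forces $\delta_j^2=0$.
The entries of $\XX$-degree zero are those of $\delta$, and all other entries change the $\XX$-shift of the summands in the same direction.
So $\delta_j$ is strictly triangular for a suitable order.
Thus $X_1=(V,\delta_j)$ is an object of $\F$ with $FX_1=E$, and it is pure.

\textbf{Step 3: the morphisms lift.}
For $j\ge1$, all phases of $F(Xw^j[1])\cong M[1-j\XX]$ are smaller than that of $E$.
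So $\Hom(X_1,Xw[1])=0$ by \eqref{eq:nak}.
By \eqref{eq:les}, the evaluation map $\Hom(E,M)\otimes E\to M$ lifts to a morphism from a sum of copies of $X_1$ to $X$.
Let $X'$ be its cone.
Then $FX'$ is the cone of the evaluation map, so it is invariant.
Evaluation is injective into the first Harder-Narasimhan factor.
Hence $FX'$ has fewer stable factors than $M$, all of phase at most $\varphi(X_1)$.
\end{proof}

\subsection{Crossings of stable factors}

\begin{lemma}\label{lem:mukai}
Let $U\in U_1*\dots*U_r$ and $V\in V_1*\dots*V_{r'}$, with pure factors of non-increasing phases.
Suppose $\tor(U_i,V_j)\ne0$, and put $\theta=\varphi(V_j)-\varphi(U_i)$.
If $0<\theta<1$, or if both sequences of phases strictly decrease, then $\tor(U,V)\neq0$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:pure} gives $0\le\theta\le1$ in any case.
Write $U_{\le i}\to U\to U_{\ge i}$ for the maps given by the filtration.
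Their composite factors through $U_i$. The same holds for $V$.

Let $(i',j')\ne(i,j)$.
Under either hypothesis, Lemma~\ref{lem:pure} gives
\begin{align*}
 \Hom_c(U_{i'},V_{j'}[1])&=0\quad\text{for } i'\ge i,\ j'\le j,\\
 \Hom(U_{i'},V_{j'}[-1])&=0\quad\text{for } i'\le i,\ j'\ge j.
\end{align*}
So in the sequence
\[ \Hom_c(U_{\ge i},V_{\le j})\to\Hom_c(U_i,V_j)\to\Hom(U_i,V_j)\to\Hom(U_{\le i},V_{\ge j}) \]
the first map is surjective and the last is injective.
The composite is therefore non-zero.
By naturality, it factors through $\Hom_c(U,V)\to\Hom(U,V)$.
\end{proof}

\begin{proposition}\label{pp:disjoint}
Let $\Gamma\cup\{\gamma\}$ be an arc system on $S_N$ in which the edges of $\Gamma$ are stable.
Let $X_1,\dots,X_r$ be the factors of $\gamma$ from Proposition~\ref{pp:lift}.
Then the $X_i$ are stable arcs, and on $S_N$ they cross neither themselves, nor each other, nor $\Gamma$.
\end{proposition}
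\begin{proof}
By Lemma~\ref{lem:pure}(2), each $X_i$ has endomorphism ring $\kk$, so it is an arc or a band.
By the same lemma, a non-zero morphism between shifts of the $X_i$ and of edges of $\Gamma$ is an isomorphism or strictly increases the phase.

Collect the factors of equal phase, so that $\gamma\in Y_1*\dots*Y_{r'}$ with strictly decreasing phases.
A band and an arc occurring in the same $Y_j$ have no morphisms in either direction.
By (F2), they have no extensions either.
So the bands in $Y_j$ form a direct summand.
If this summand were non-zero, its projector would be a non-zero element of $\tor(Y_j,Y_j)$.
Lemma~\ref{lem:mukai} would give $\tor(\gamma,\gamma)\ne0$, contradicting Lemma~\ref{lem:tor}.
Hence all $X_i$ are arcs.

Suppose that $X_i$ crosses $X_j$ on $S_N$, where $i=j$ is allowed.
For some $d\in\ZZ\oplus N\ZZ\XX$, the crossing gives non-zero morphisms $X_i\to X_j[d]$ and $X_j[d]\to X_i[1]$.
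They lie in $\tor$, so they are not isomorphisms.
Thus $0<\varphi(X_j[d])-\varphi(X_i)<1$.
Lemma~\ref{lem:mukai} gives $\tor(\gamma,\gamma[d])\ne0$, which is impossible as $\gamma$ is simple on $S_N$.
In the same way, a crossing of $X_i$ with $e\in\Gamma$ would give $\tor(\gamma,e[d])\ne0$.
\end{proof}

\subsection{Maximal systems of stable arcs}
Given an angle between stable arcs, grade them so that it is a morphism $e\to e'$ of degree zero.
Its \emph{size} is $\varphi(e')-\varphi(e)$.
Size is additive, and it is positive because an angle is non-zero and not invertible.
Let $\alpha_j$ be the sizes of the angles of a polygon with stable sides.
The degrees of these angles add up according to the winding number of the boundary, which gives
\begin{equation}\label{eq:GB}
 \sum_j(\alpha_j-1)=
 \begin{cases}
 -2&\text{for a polygon without pole},\\[2pt]
 \dfrac{N}{\gcd(N,k_i)}\,\Re m_i(s)&\text{for a polar face of $S_N$ over $p_i$}.
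 \end{cases}
\end{equation}

\begin{theorem}\label{thm:tri}
We have $\Re m_i(s)\ge0$ for all $i$.
There is a full system of stable arcs on $S$ whose non-polar faces are triangles and whose polar faces have all corners of size at least $1$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a maximal system of stable arcs on $S_N$.
It exists because the cardinality of an arc system is bounded.

\textbf{Step 1.} We prove the following.
\begin{itemize}
\item[$(*)$] If $\gamma\notin\Gamma$ and $\Gamma\cup\{\gamma\}$ is an arc system, then $\gamma$ is homotopic, within its face and avoiding the poles, to a path along the boundary of that face whose intermediate corners have size at least $1$.
\end{itemize}
By Proposition~\ref{pp:disjoint} and maximality, the factors $X_i$ of $\gamma$ are graded edges of $\Gamma$.
So $\gamma$ is isomorphic in $H^0\Tw\ha_{\Gamma\cup\{\gamma\}}$ to a twisted complex $(\bigoplus X_i,\delta)$ with components $X_j\to X_i[1]$ for $j>i$.
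These components raise the phase by at least $1$.
Hence they are combinations of angles of size at least $1$.

Let $f$ and $f'$ be closed morphisms representing the isomorphism and its inverse.
As $\mu^1=0$ on the endomorphisms of $\gamma$, we have $\sum\mu(f',\delta,\dots,\delta,f)=\mathrm{id}_\gamma$.
Thus there is a polygon in the universal cover with the following properties.
One side lifts $\gamma$, the other sides lift edges of $\Gamma$, and the angles between the other sides have size at least $1$.

No lift of an edge of $\Gamma$ is a diagonal of this polygon.
Indeed, it would cut off a polygon with stable sides and with at most two angles of size less than $1$, contrary to \eqref{eq:GB}.
So the polygon lies in a lift of one face, and $(*)$ follows.

\textbf{Step 2.}
Let $Q$ be a face, where an isolated decoration counts as a boundary component.
Suppose that $Q$ has positive genus, two boundary components, or two poles.
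Then it contains a simple arc that is non-separating or has poles on both sides.
This contradicts $(*)$, so $\Gamma$ is full.

Let $Q$ be non-polar.
By \eqref{eq:GB}, at least three of its corners have size less than $1$.
If $Q$ has four or more sides, two of these corners are not adjacent, and a diagonal separating them contradicts $(*)$.
So $Q$ is a triangle.

Let $Q$ be polar with at least two sides.
Applying $(*)$ to the arc that cuts off one corner shows that this corner has size at least $1$.

\textbf{Step 3.}
A polar monogon has a corner of positive size.
So for every polar face, the left hand side of \eqref{eq:GB} is greater than $-1$.
This holds for every $N$, which forces $\Re m_i(s)\ge0$.
Now take $N=1$.
The corner of a polar monogon has size $1+\Re m_i(s)\ge1$, so $\Gamma$ is as required.
\end{proof}

%=========================================================
\part{Geometric Part}\label{part:geo}
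%=========================================================
\section{$q$-Quadratic differentials and their triangulations}\label{sec:quad}

From now on we assume $\Re m_i(s)\ge0$ for all $i$.
This includes the higher order poles of \cite{IQ2}, for which the inequality is strict.

\subsection{Framings and periods}
\begin{definition}\label{def:quad}
A \emph{framed $q$-quadratic differential} consists of:
\begin{itemize}
\item a complex structure on $S$;
\item a nowhere vanishing holomorphic quadratic differential $\xi$ on the interior of $\Sigma$ with $q^*\xi=e^{2\pi\ii s}\xi$, which has the form
\[ z^{s-2}f(z)\,dz^{\otimes2}\ \text{ at a decoration},\qquad z^{-m_i(s)-2}f(z)\,dz^{\otimes2}\ \text{ at }p_i, \]
with $f$ holomorphic and $f(0)\ne0$;
\item a continuous \emph{phase function} $\varphi\colon\LL\to\RR$ such that $\xi$ has argument $2\pi\varphi(x)$ on the line underlying $x$, and $\varphi(x+d)=\varphi(x)+\Re d(s)$ for $d\in\ZZ\oplus\ZZ\XX$.
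\end{itemize}
Let $\QQuad_s(\Sigma)$ be the set of these data modulo isotopies of $S$ that fix the decorations and poles.
\end{definition}

This is the space of \cite[\S~6.6]{IQ2}, with a framing understood, as in \cite{HKK}, to be an isomorphism of graded surfaces.
A change of coordinate makes $f$ constant, except at poles with $m_i(s)\in2\ZZ_{>0}$, where $f$ allows a residue.

The local primitives $u=\int\sqrt\xi$ define a complex affine structure on $S^\circ$.
Equivalently, they define a connection on $TS$ with simple poles and prescribed residues.
Such connections form a holomorphic affine bundle of rank $g$ over the Teichm\"uller space $\mathcal T_{g,\aleph+b}$, cf.\ \cite{ABW}.
The pair $(\xi,\varphi)$ is determined by the connection and by the value of $\log\xi$ on one base vector.
The only constraint is that $\frac1{2\pi\ii}\log\xi(\dot c)$ changes by $d(s)$ along a loop $c$ of winding number $d$.
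It suffices to impose this on $2g$ loops.
Thus $\QQuad_s(\Sigma)$ is a complex space, which we take reduced, and each of its components has dimension at least
\begin{equation}\label{eq:dim}
 (3g-3+\aleph+b)+g+1-2g=n .
\end{equation}
The \emph{period} of a graded curve $c$ is $Z_\xi(c)=\int_c e^{\ii\pi\varphi}|\xi|^{1/2}$, that is, the integral of the branch of $\sqrt\xi$ chosen by the grading.
It converges at the decorations.
By (F1), we get a holomorphic map
\[ \Pi_s\colon\QQuad_s(\Sigma)\to\Hom_R(K(\DX),\CC_s)\cong\CC^n,\qquad\xi\mapsto Z_\xi , \]
where $q$ acts on $\CC_s=\CC$ by $e^{\ii\pi s}$.

\subsection{Geodesic triangulations}
\begin{construction}[Polar domains]\label{con:polar}
Let $\ell$ be a broken line in $\CC$ with sides indexed by $\ZZ$, turning left by $\pi(\alpha_j-1)\ge0$ at its vertices.
Suppose that $\ell$ is periodic under $\rho(u)=e^{\ii\pi m}u+c$, and that the sum of the $\alpha_j-1$ over a period is $\Re m$.
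\begin{itemize}
\item If $\Re m>0$ or $m=0$, attach a perpendicular half-strip on the right of each side and a sector of angle $\pi(\alpha_j-1)$ at each vertex.
\item If $\Re m=0\ne m$, then $\ell$ is a ray from the fixed point of $\rho$. Attach a sector of infinite angle on its right.
\end{itemize}
The quotient by $\rho$ is the \emph{polar domain} of $\ell$.
\end{construction}

A polar domain is a punctured disk on which $du^{\otimes2}=z^{-m-2}f(z)\,dz^{\otimes2}$.
To see this when $e^{\ii\pi m}\ne1$, put the origin at the fixed point of $\rho$.
Near the end, $\rho$ acts by $\log u\mapsto\log u+\ii\pi m$, and $z=u^{-2/m}$ is a coordinate centred at the puncture.
When $e^{\ii\pi m}=1$, the end is a half-cylinder, or a sector of angle $\pi m$ at infinity whose sides are glued by a translation.
This is the classical pole of order $m+2$ \cite{St}.

A geodesic that enters a polar domain never returns to its boundary.
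In the first case its distance to $\ell$ is convex and increasing, and in the second case its argument is monotone.

A \emph{geodesic triangulation} of $\xi$ is a full system of saddle connections on $S$ whose faces are Euclidean triangles and polar domains.
The union of its edges and triangles is the \emph{core}.
A \emph{finite geodesic} is a saddle connection or a closed geodesic on $\Sigma$.
Polar domains lift to simply connected regions of $\Sigma$, so all finite geodesics lie in the core.
By the Gauss-Bonnet formula, finite geodesics are in minimal position.

We quote the following, in our notation.

\begin{theorem}[{\cite[Thm.~1.7 and \S~4]{BCT}}]\label{thm:BCT}
Consider an affine structure on a compact surface of genus $g$ with at least $3-2g$ singular points, each of the form $z^{-m-2}f(z)\,dz^{\otimes2}$.
Call such a point conical if $\Re m<0$.
There are finitely many disjoint saddle connections, whose endpoints are exactly the conical points, that cut the surface into:
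\begin{itemize}
\item convex polygons;
\item dilation cylinders of finite angle at least $\pi$;
\item one semi-infinite translation or dilation cylinder for each point with $\Re m=0$;
\item one punctured disk, called anti-conical, for each point with $\Re m>0$.
\end{itemize}
A geodesic that starts on the boundary of an anti-conical domain and points inward tends to the puncture.
\end{theorem}

\begin{proposition}\label{pp:tame}
The following are equivalent:
\begin{enumerate}
\item $\xi$ is tame;
\item $\xi$ has a geodesic triangulation;
\item some full arc system on $S$ consists of saddle connections of $\xi$.
\end{enumerate}
These conditions are open. They always hold if $s\in\RR$ or $\Re(s)\notin\QQ$.
\end{proposition}
\begin{proof}
Assume (1) and apply Theorem~\ref{thm:BCT}.
A cylinder of finite angle has decorations on both sides, so it is not homotopic to a loop around a pole.
Hence none occurs.
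The polygons can be triangulated, and the semi-infinite cylinders are polar domains.

Let $Q$ be anti-conical.
Its corners are at least $\pi$, since no geodesic cuts across them.
A geodesic tending to a pole with $\Re m>0$ has infinite length, by the local form.
So the normal exponential map is a holomorphic map from the polar domain of $\partial Q$ to $Q$ that is the identity on the boundary.
It extends over the puncture to a map of disks of degree one, so it is an isomorphism.
This proves (2), and (3) follows.

Assume (3).
Every straight line in a half-plane has an infinite end inside it.
So no saddle connection meets an embedded cylinder $\{\Im u>0\}/(u\sim\rho u)$, and such a cylinder lies in a face.
It has non-trivial holonomy, so it surrounds a pole. This proves (1).

Condition (3) is open because saddle connections persist under small deformations.
Finally, the core curve of a dilation cylinder has a winding number $d$ with $d(s)\in\ii\RR\setminus\{0\}$.
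This forces $s\notin\RR$ and $\Re(s)\in\QQ$.
\end{proof}

%=========================================================
\section{$q$-Stability conditions via tame differentials}\label{sec:main}
%=========================================================
In the next two subsections, $\xi$ is tame and $\Gamma$ is a geodesic triangulation of $\xi$.
Fix $0<\kappa\le1/3$ such that every corner of $\Gamma$ measures at least $\kappa\pi$.

\subsection{The construction}
We use \cite[Thms.~5.1--5.3]{HKK} in the following form.
A flat surface of finite type defines a stability condition with finite length slices on its Fukaya category.
The central charge is the period.
The stable objects are the graded saddle connections and the graded closed geodesics with rank one local systems.

\begin{lemma}\label{lem:HKK}
There is a $q$-stability condition $(Z_\xi,\np)$ on $\F$ whose stable objects are the graded finite geodesics of $\xi$ with rank one local systems.
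It satisfies $\np(\varphi)w=\np(\varphi-\Re s)$.
\end{lemma}
\begin{proof}
Let $K$ be a finite piece of $\Gamma$, and glue its triangles along its edges.
Each unmarked boundary arc of $\Sigma_K$ runs along a finite chain of edges that meet at angles at least $\pi$.
Attach half-strips and sectors along this chain as in Construction~\ref{con:polar}, and a sector of infinite angle at each of its two ends.
The result is a flat surface of finite type with marked surface $\Sigma_K$.
Its finite geodesics are those of $\xi$ that lie in the edges and triangles of $K$.

We get a stability condition on each $\TFuk(\Sigma_K)$.
The functors in \eqref{eq:colim} preserve stable objects, phases and central charges.
Every object and morphism of $\F$ comes from some $K$, so the axioms pass to the limit.
The last claim holds because $G$ changes only local systems.
\end{proof}

\begin{proposition}\label{pp:push}
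Put $\sli(\varphi)=F\np(\varphi)$.
Then $\Xi_s(\xi)=(Z_\xi,\sli)$ is a $q$-stability condition on $\DX$.
If $I$ is an interval of length less than $\min(1,\Re(s)-2)$, then $F\colon\np(I)\to\sli(I)$ is an equivalence of exact categories.
\end{proposition}
\begin{proof}
Let $X\in\np(\ge a)$ and $Y\in\np(\le a')$ with $a'-a<\Re(s)-1$.
By \eqref{eq:les}, $F$ is bijective on $\Hom(X,Y)$.
This gives the vanishing axiom.
It also shows that $F$ is bijective on morphisms and on extensions between objects of $\np(I)$.
In particular, $F\np(I)$ is closed under extensions.

It remains to construct Harder-Narasimhan filtrations.
Split an interval $J$ into an upper part $J^+$ and a lower part $J^-$.
By the first paragraph, every morphism from $F\np(J^+)$ to $F\np(J^-)[1]$ lifts to $\F$. Hence
\[ F\np(J^-)*F\np(J^+)\subset F\np(J)\subset F\np(J^+)*F\np(J^-). \]
As in \cite[\S~1.3]{BBD}, we can now sort an iterated extension by exchanging adjacent factors. This gives
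\[ \<F\np(J)\>=\<F\np(J^+)\>*\<F\np(J^-)\>. \]
Any $M\in\DX$ is an iterated extension of shifts of simples, so it lies in $\<F\np(J)\>$ for a bounded $J$.
Cut $J$ into finitely many short intervals $I_1>\dots>I_r$.
Then $M\in F\np(I_1)*\dots*F\np(I_r)$.
Each factor has a finite Harder-Narasimhan filtration coming from $\F$.
\end{proof}

\subsection{Support and local finiteness}
Fix gradings on the edges $e$ of $\Gamma_0$, and define a norm on $K(\DX)$ by
\[ \Big\|\sum a_{e,j}\,q^j[e]\Big\|=\sum|a_{e,j}|\,|e^{\ii\pi sj}| .\]

\begin{lemma}\label{lem:edges}
Every $X\in\np(\varphi)$ is an iterated extension of graded edges of $\Gamma$ whose phases differ from $\varphi$ by at most $1-\kappa/2$.
Moreover, there is a constant $C$, independent of $X$ and $\varphi$, such that
\begin{equation}\label{eq:supp}
 \|[X]\|\le C\,|Z_\xi(X)| .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $X$ is stable.
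First let $X$ be a saddle connection that is not an edge.
Slide each crossing with $\Gamma$ along the crossed edge to the endpoint on the left of $X$.
A segment of $X$ in a triangle either shrinks to a vertex or becomes a side.
In the latter case, its direction stays in a sector of opening at most $(1-\kappa)\pi$.
For the first and last segments this sector is a corner of the triangle, and for the others it is the exterior angle at the vertex that the segment cuts off.
So $X$ is a concatenation of graded edges with phases within $1-\kappa$ of $\varphi$, and (F3) applies.

Now let $X$ be closed.
Of two consecutive edges that it crosses, one, say $e$, can be graded so that $\kappa/2\le\varphi-\varphi(e)\le1-\kappa/2$.
By (F3), we have $X\in e*X'$, where the arc $X'$ follows $e[1]$, goes once around $X$, and follows $e[1]$ again.
The same sliding writes $X'$ as a concatenation of $e[1]$ and of sides as above.

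Inequality \eqref{eq:supp} holds for the edges of $\Gamma$, since there are finitely many up to shift and both sides scale equally under $[\XX]$.
In general, choose an additive $W\colon K(\F)\to\RR$ with $|W|\le\|\cdot\|$ and $W(X)=\|[X]\|$.
On each triangle in $\Sigma$, the values of $W$ on the sides are the integrals of a unique constant $1$-form.
These forms have uniformly bounded norm, by the case of edges and because there are finitely many triangles up to similarity.
By (F1), $W(X)$ is the signed sum of their integrals along the segments of $X$.
So it is at most a constant times the length $|Z_\xi(X)|$.
\end{proof}

For $s\notin\RR$, the norm takes arbitrarily small positive values, so local finiteness needs a separate argument.

\begin{proposition}\label{pp:lf}
$\Xi_s(\xi)$ is locally finite.
\end{proposition}
\begin{proof}
Modulo $q$, only finitely many saddle connections cross $\Gamma$ exactly once.
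Choose $0<\epsilon<\min(\kappa,\Re(s)-2)$ such that all angles at these crossings exceed $\epsilon\pi$.
Let $I$ be an open interval of length $\epsilon$.
By Proposition~\ref{pp:push}, it suffices to show that each $X\in\np(I)$ has finite length.

\textbf{Step 1.}
Call an edge $e$ in $\Sigma$ \emph{transverse} if none of its gradings has phase in $I$.
In that case, grade it so that $I\subset(\varphi(e),\varphi(e)+1)$.
By Lemma~\ref{lem:pure}, $\Hom(e,-)$ is left exact and $\Hom_c(e,-)$ is right exact on $\np(I)$.
So $\tor(e,-)$ takes strict monomorphisms to injections and strict epimorphisms to surjections.

Let $Y$ be a stable strict subquotient of $X$.
If $Y$ crosses a transverse edge $e$, then $\tor(e,Y)\ne0$, and hence $\Hom(e,X)\ne0$.
By (F2), this happens for only finitely many transverse $e$.
If $Y$ is not an edge, then it crosses a transverse edge, and of any two consecutive edges that it crosses, at least one is transverse.
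Both claims follow from the choice of $\epsilon$.
Hence all $Y$ that are not edges lie in one finite union $\Omega$ of triangles.

\textbf{Step 2.}
Call a graded edge with phase in $I$ \emph{remote} if it does not lie in $\Omega$.
The $Y$ that are not remote lie in $\Omega$, so their masses have a positive lower bound.
A remote edge $f$ crosses no $Y$, and any angle between $f$ and $Y$ contains a whole corner of $\Gamma$.
As $\kappa>\epsilon$, fact (F2) gives
\begin{equation}\label{eq:remote}
 \Hom(f,Y)=\Hom(Y,f)=0\qquad\text{unless }Y\cong f .
\end{equation}

\textbf{Step 3.}
Suppose that $X$ has an infinite ascending chain of strict subobjects.
After refining it, we get strict exact sequences $f_j\to X_j\to X_{j+1}$ with $X_0=X$ and each $f_j$ stable.
The masses of the $f_j$ have a finite sum, so $f_j$ is remote for large $j$.
By \eqref{eq:remote}, $f_j$ then has no morphism to the part of $X_j$ of higher phase.
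So it embeds in the Harder-Narasimhan factor of $X_j$ of its own phase.
Hence $X_{j+1}$ has one stable factor fewer than $X_j$ for all large $j$, which is absurd.
Descending chains are excluded by the dual argument.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{pp:bij}
The map $\Xi_s\colon\Tame\to\QStab_s\DX$ is bijective.
\end{proposition}
\begin{proof}
\textbf{Surjectivity.}
Let $\sigma=(Z,\sli)$ be given, and take $\Gamma$ from Theorem~\ref{thm:tri}.
A triangle of $\Gamma$ in $\Sigma$ gives an exact triangle $e_1\to e_2\to e_3\to e_1[1]$ of graded edges whose maps are its corners. Thus
\[ \varphi(e_1)<\varphi(e_2)<\varphi(e_3)<\varphi(e_1)+1,\qquad Z(e_2)=Z(e_1)+Z(e_3). \]
The Euclidean triangle with vertices $0,Z(e_1),Z(e_2)$ has side lengths $|Z(e_j)|$, and its angles are $\pi$ times the sizes of the corners.

Along a lift of the polar face of $p_i$, grade the consecutive edges so that the corners are morphisms $e_j\to e_{j+1}[1]$.
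One period shifts an edge by $[m_i]$.
So the vectors $Z(e_j)$ form a broken line as in Construction~\ref{con:polar}, with $m=m_i(s)$.

Glue these triangles and polar domains.
This gives a flat structure $\xi$ on $\Sigma$ with $q^*\xi=e^{2\pi\ii s}\xi$ and the required form at the poles.
At a decoration, $q$ acts on the centred flat coordinate by $\log u\mapsto\log u+\ii\pi s$.
So $z=u^{2/s}$ is a coordinate on $S$, and $\xi=(s/2)^2z^{s-2}dz^{\otimes2}$.
The phases of the edges are compatible with rotation through each corner.
Since $\Sigma$ retracts to the union of the edges, corners and triangles, they extend to a phase function.

Now $\xi$ is tame, with geodesic triangulation $\Gamma$.
The edges generate $K(\DX)$, so $Z_\xi=Z$.
They are stable with the same phases for $\sigma$ and for $\Xi_s(\xi)$.
By Lemma~\ref{lem:edges}, the two slicings have distance at most $1-\kappa/2$.
Theorem~\ref{thm:B} gives $\sigma=\Xi_s(\xi)$.

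\textbf{Injectivity.}
By Lemma~\ref{lem:pure}(2) and (F1), the stable arcs of $\Xi_s(\xi)$ are exactly the saddle connections of $\xi$.
Suppose $\Xi_s(\xi)=\Xi_s(\xi')$.
Then $\xi$ and $\xi'$ have the same saddle connections up to homotopy, with the same phases and periods.
Realize a geodesic triangulation $\Gamma$ of $\xi$ by geodesics of $\xi'$.
Its triangles are congruent in the two structures.

Whether an arc in minimal position meets a given face depends only on its homotopy class.
So no saddle connection of $\xi'$ enters a polar face of $\Gamma$.
These faces are therefore components of the complement of all saddle connections of $\xi'$, that is, they are the polar domains of $\xi'$.
A polar domain is determined by its boundary, so $\xi=\xi'$.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Part (1) is contained in Theorem~\ref{thm:tri}, and part (3) in Proposition~\ref{pp:tame}.
For part (2), by Propositions~\ref{pp:push} and~\ref{pp:bij}, it remains to compare the complex structures.

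Let $\xi$, $\Gamma$ and $\kappa$ be as above, and let $\epsilon<\kappa/4$ be small.
For $\xi'$ near $\xi$, the edges of $\Gamma$ remain saddle connections, and their phases move by less than $\kappa/4$.
By Lemma~\ref{lem:edges}, the distance from $\Xi_s(\xi)$ to $\Xi_s(\xi')$ is at most $1-\kappa/4$.
Since $Z_{\xi'}-Z_\xi$ is $R$-linear and small, \eqref{eq:supp} shows that it satisfies the inequality in Theorem~\ref{thm:B}.
By Proposition~\ref{pp:lf}, there is thus a stability condition with central charge $Z_{\xi'}$ at distance less than $\epsilon$ from $\Xi_s(\xi)$.
Its distance from $\Xi_s(\xi')$ is less than $1$, so it equals $\Xi_s(\xi')$.
Hence $\Xi_s$ is continuous.

The central charge map $\mathcal Z_s$ is locally injective by Theorem~\ref{thm:B}.
Hence so is $\Pi_s=\mathcal Z_s\circ\Xi_s$ on the tame locus.
By \eqref{eq:dim}, this locus has pure dimension $n$.
An injective holomorphic map from a reduced space of pure dimension $n$ to $\CC^n$ is an open embedding \cite{GR}.
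So $\Tame$ is a manifold with local coordinate $\Pi_s$.

Finally, let $V$ be an open set on which $\mathcal Z_s$ is injective, and let $U\subset\Xi_s^{-1}(V)$ be open.
Then $\Xi_s(U)=V\cap\mathcal Z_s^{-1}(\Pi_s(U))$ is open.
Thus $\Xi_s$ is a homeomorphism that identifies the local coordinates $\Pi_s$ and $\mathcal Z_s$.
\end{proof}

%=========================================================
\part{Applications}\label{part:app}
%=========================================================
\section{Genus zero, and sharpness}

\subsection{Periods and genus zero}
The last proof shows that the period map on $K(\DX)$ is a local isomorphism on the tame locus.
This gives the conjecture of \cite[\S~6.6]{IQ2} whenever $s\in\RR$ or $\Re(s)\notin\QQ$.
In genus zero we can also identify the whole space.

\begin{corollary}
Let $g=0$, $\Re(s)>2$ and $\Re m_i(s)\ge0$ for all $i$.
Suppose that $s$ is real, or that $\Re(s)$ avoids a certain finite set of rational numbers depending only on $\gms$.
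Then $\QStab_s\DX$ is a principal $\CC$-bundle over $\mathcal T_{0,\aleph+b}$.
In particular, it is connected and contractible.
\end{corollary}
\begin{proof}
For $g=0$, the description preceding \eqref{eq:dim} identifies $\QQuad_s(\Sigma)$ with such a bundle.
The winding number $d$ of a simple closed curve depends only on the decorations and poles that it encloses.
So it takes finitely many values.
Thus $d(s)\in\ii\RR\setminus\{0\}$ is possible only for non-real $s$ and finitely many rational values of $\Re(s)$.
In all other cases, every differential is tame.
\end{proof}

\subsection{Three examples}

\begin{example}[No compatible cut]\label{ex:cut}
Let $s>2$ be real and let $r>s$ be an integer.
Glue $r$ congruent isosceles triangles with apex angle $\pi s/r$ around a common apex.
Attach the polar domain whose corners all measure $\pi(s-1+s/r)$.
Every vertex has total angle $\pi s$, and $m=(r+1)(s-2)+2$.
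So we obtain a tame differential for the disk with $\aleph=r+1$.
The apex lies in the interior of the core, so every cut meets that interior.
Thus the method of \cite[\S~7.1]{IQ2} does not reach this differential, while Theorem~1 does.
\end{example}

\begin{example}[Non-tame differentials]\label{ex:Reeb}
Let $\gms$ be a torus with one boundary component and $(k,l)=(2,0)$, graded so that a basis of its homology has coprime winding numbers.
Let $s=N+\ii y$, where $N\ge4$ is an integer and $y\ne0$ is real. Then $\Re m(s)=2N-6>0$.

Start with $e^{2\zeta}d\zeta^{\otimes2}$ on the torus
\[ \CC\big/\big(\ii\pi(s-N)\ZZ+\ii\pi(N-1)\ZZ\big). \]
The region $0<\Im\zeta<\pi$ is a non-separating dilation cylinder of angle $\pi$.
The differential $(1-z^{-2})^{s-2}dz^{\otimes2}$ on $\CC$ has two $s$-simple zeroes and a pole of type $(2,0)$.
Its square root has no residue at infinity, so near infinity it is the exterior of a Euclidean disk.
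We can therefore replace a small disk in the torus, away from the cylinder, by a rescaled bounded part of this differential.

The two generating loops have winding numbers $\XX-N$ and $N-1$.
At $\XX=2$ these are coprime, so an element of $\mathrm{SL}_2(\ZZ)$ matches them with those of $\gms$.
The two gradings then differ by a class in $(\XX-2)H^1(S;\ZZ)$.
This class is removed by pushing a decoration around suitable loops.

We obtain a point of $\QQuad_s(\Sigma)$ whose saddle connections all avoid the cylinder.
By Theorem~\ref{thm:tri}, they are not the stable arcs of any $q$-stability condition.
\end{example}

\begin{example}[The bound $2$]\label{ex:two}
Let $3/2<s<2$, and take the disk with $\aleph=4$.
Let $\xi$ be a rectangle with a polar domain attached, whose corners measure $\pi(s-1/2)$.
For a suitable framing, its six saddle connections are the indecomposables of $\D_\infty\simeq\D^b(\kk A_3)\subset\DX$, up to shift.
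Choose the diagonals $X,Y$ to cross with
\[ \varphi(Y)-\varphi(X)=\theta=2-s-\eta,\qquad 0<\eta<\theta/2 .\]
Suppose that some $q$-stability condition has exactly the saddle connections as stable objects, with their phases.

The object $Y'=Y[\XX-2]$ has phase $\varphi(X)-\eta$.
The space $\Hom(X,Y'[1])$ is dual to $\Hom(Y,X[1])\ne0$, so there is a non-split triangle $Y'\to M\to X\to Y'[1]$.
The stable factors of $M$ have phases in $[\varphi(X)-\eta,\varphi(X)]$.
The classes of those in $\D_\infty[j\XX]$ add up to $[X]$ for $j=0$, to $[Y']$ for $j=1$, and to zero otherwise.
As $\eta<\theta/2$, the only candidates for $j=0,1$ are $X$ and $Y'$.
So these are exactly the stable factors.
The Harder-Narasimhan filtration gives a non-zero map $X\to M$.
It splits the triangle because $\Hom(X,Y')=0$, a contradiction.

Hence Theorem~1(2), with its description of the stable objects, does not extend to any half-plane $\Re(s)>c$ with $c<2$.
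\end{example}

%=========================================================
\end{document}
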